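# The limits of asymptotic integrability for oceanic internal wave–current interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider long waves on the interface between two fluid layers with linearly sheared currents, a flat surface and equatorial Coriolis forces. Henry, Ivanov and Sakellaris described these waves, one order beyond KdV, by a higher-order KdV equation (HKdV), which they transformed into five integrable equations. We extend the model to all orders and prove that the transformations cannot be extended with it. There is an integer $N_*$, the same for all densities, depths, vorticities and rotation rates, such that no near-identity transformation, local or nonlocal, takes the model of order $N_*$ into an equation with a higher symmetry. Kodama's first obstacle cannot establish this, since we show that it vanishes for some physical parameters. Instead we continue a five-wave amplitude analytically from long waves to short waves, where we calculate it in closed form for every density ratio.

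## 1 Introduction

In this paper we ask whether integrable equations can follow, to every order, the long-wave expansion of internal waves in a two-layer fluid with currents. We answer this for the whole range of physical parameters.

The setting is a standard model of the equatorial thermocline, where warm water rests on colder water and the Equatorial Undercurrent supplies the shear. Hamiltonian long-wave expansions for interfaces were developed in [2], and currents were included in, for example, [3]. At first order in the amplitude parameter $\varepsilon$ one obtains the KdV equation. Henry, Ivanov and Sakellaris [1] derived the HKdV equation of order $\varepsilon^2$. Using Kodama's near-identity transformation (NIT) [4], they related it to the KdV5, Kaup–Kupershmidt, Sawada–Kotera, Camassa–Holm and Degasperis–Procesi equations. We refer to [5, 6] for related models with shear.

For a general perturbation of KdV, an obstacle to asymptotic integrability first appears at order $\varepsilon^3$ [7, 8]. It is a single number, so it may vanish in a family of systems, as happens for Fermi–Pasta–Ulam–Tsingou chains [9]. The present problem has five dimensionless parameters. This leaves open the possibility that suitably tuned currents and stratifications are integrable to very high order, or to all orders.

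We exclude this possibility. Theorem 5.1 states that asymptotic integrability fails by an order $N_*$ that does not depend on the parameters. It covers every integrable target of KdV type, and it includes the critical case in which the quadratic KdV coefficient vanishes. It also shows that the order $\varepsilon^2$ of [1] can be raised to $\varepsilon^3$ for special parameters.

The principle that extra invariants force resonant amplitudes to vanish is due to Zakharov and Schulman [10]. We use it in the setting of formal symmetries [11]; see also [12]. For a single deep irrotational fluid, a non-zero five-wave interaction was found by Dyachenko, Lvov and Zakharov [13] and by Craig and Worfolk [14], and $n$-wave formulas were recently obtained in [15]. Our new ingredients are the amplitude for two fluids and its continuation to the KdV regime, which controls all orders of the long-wave expansion at once.

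The paper is organised as follows. Section 2 recalls the governing equations, and Section 3 derives the HKdV equation to all orders. In Section 4 we show that its five-wave amplitude never vanishes identically. The main theorem is stated and proved in Section 5. The Appendix contains the short-wave calculation.

## 2 Governing equations and preliminaries

The lower layer $-h<z<\eta(x,t)$ has density $\rho$ and constant vorticity $\gamma$. The upper layer $\eta<z<h_1$ has density $\rho_1$ and constant vorticity $\gamma_1$. We work in the frame moving with the speed $\kappa$ of the current at $z=0$. The stream functions are
$$\psi=\tfrac12\gamma z^2+\Psi,\qquad \psi_1=\tfrac12\gamma_1z^2+\Psi_1,$$
where $\Psi$ and $\Psi_1$ are harmonic and vanish at $z=-h$ and $z=h_1$ respectively. The potential $\varphi$ satisfies $\varphi_x=\Psi_z$, $\varphi_z=-\Psi_x$, and similarly for $\varphi_1$. With a subscript $c$ for values on the interface, the equations of [1, §2] become
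$$\psi_c=(\psi_1)_c=\chi,\qquad \eta_t+\chi_x=0, \tag{2.1}$$
$$\mathcal B:=\rho\big(\varphi_t+\tfrac12|\nabla\psi|^2\big)_c-\rho_1\big(\varphi_{1,t}+\tfrac12|\nabla\psi_1|^2\big)_c-\Gamma\chi+g_*\eta=0 . \tag{2.2}$$
Here $\Gamma=\rho\gamma-\rho_1\gamma_1+2\omega(\rho-\rho_1)$ and $g_*=(\rho-\rho_1)(g-2\omega\kappa)$, and $\omega$ is the Earth's angular speed.

We call the parameters *admissible* if $\rho>\rho_1\ge0$ and $h,h_1,g_*>0$. The real numbers $\gamma,\gamma_1,\Gamma$ are arbitrary. Reflection in $x$ reverses their signs, so it suffices to treat right-running waves.

For a linear wave $\eta=e^{ik(x-vt)}$, $\chi=v\eta$, one finds $\mathcal B=D(k,v)\eta$, where
$$D(k,v)=g_*-\Gamma v-b(k)v^2,\qquad b(k)=k(\rho\coth kh+\rho_1\coth kh_1).$$
Let $c(k)$ be the positive root of $D$, and put
$$\Omega(k)=kc(k),\qquad \Delta(k)=2b(k)c(k)+\Gamma=\sqrt{\Gamma^2+4g_*b(k)}.$$
We write $b,c,\Delta$ for the values at $k=0$. The function $\Omega$ is odd and real-analytic on $\mathbb R$, and
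$$\Omega(k)=ck-\beta k^3+O(k^5),\qquad \beta=\frac{c^2\ell}{3\Delta}>0,\qquad \ell=\rho h+\rho_1h_1 .$$
As $k\to+\infty$ we have $\Omega(k)^2/k\to g_*/(\rho+\rho_1)$.

**Lemma 2.1.** *$\Omega$ is strictly concave on $[0,\infty)$.*

*Proof.* The function $\theta(k)=k/b(k)$ is concave for $k>0$, being a multiple of a weighted harmonic mean of $\tanh kh$ and $\tanh kh_1$. The region $0\le\nu\le\Omega(k)$ is described by $\nu\ge0$ and $\nu^2/\theta(k)+\Gamma\nu\le g_*k$. Since $\nu^2/\theta$ is convex in $(\nu,\theta)$ and non-increasing in $\theta$, this region is convex. So $\Omega$ is concave. It is analytic and not affine, hence strictly concave. ∎

## 3 Higher-order KdV type equation of arbitrary order

Consider expressions without constant term that are built from $\eta$ by sums, products, $\partial=\partial_x$ and $\partial^{-1}$. We identify them with their symmetrised Fourier symbols. An expression is *local* if it can be written without $\partial^{-1}$.

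Give $\eta$ weight 2 and $\partial^{\pm1}$ weight $\pm1$, as in the KdV scaling. A *series* is a formal sum of homogeneous expressions whose weights are bounded below. We write $K'[\eta]$ for the linearisation of a series $K$.

To follow the dependence on parameters, we eliminate $g_*=bc^2+\Gamma c$. Let $\mathcal R$ be the ring $\mathbb C[\rho,\rho_1,h,h_1,\gamma,\gamma_1,\Gamma,c]$ with $h,h_1,c,\ell,\Delta$ inverted. It is Noetherian, its elements are defined at every admissible point, and $\beta$ is a unit.

**Proposition 3.1.** *There is a unique series $\mathcal X=c\eta+\sum_{j\ge1}\mathcal X_j$, with $\mathcal X_j$ of weight $2j+2$, such that $\chi=\mathcal X[\eta]$ and*
$$\eta_t=K[\eta]:=-\partial\mathcal X[\eta]=-c\eta_x+K_1+K_2+\cdots \tag{3.1}$$
*solve (2.1)–(2.2) identically. Its coefficients lie in $\mathcal R$, and the linear part of $K$ has symbol $-i\Omega(k)$.*

*Proof.* Write
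$$\Psi=\sum_{n\ge0}\frac{(-1)^n(z+h)^{2n+1}}{(2n+1)!}\,\partial^{2n}f,$$
and likewise $\Psi_1$, with $-h_1,f_1$ in place of $h,f$. Give $\chi$ weight 2. The first conditions in (2.1) determine $f=\chi/h+\cdots$ and $f_1=-\chi/h_1+\cdots$ as local series in $\eta,\chi$.

When $\eta_t=-\chi_x$, the chain rule gives $\partial\mathcal B=\mathfrak u_t+\mathcal V_x$, where
$$\mathfrak u=\partial\big(\rho\varphi_c-\rho_1(\varphi_1)_c\big)=b\chi+\cdots,$$
$$\mathcal V=\rho\big(\tfrac12|\nabla\psi|^2+\varphi_z\chi_x\big)_c-\rho_1\big(\tfrac12|\nabla\psi_1|^2+\varphi_{1,z}\chi_x\big)_c-\Gamma\chi+g_*\eta=g_*\eta-\Gamma\chi+\cdots .$$
The dots denote local terms of even weight at least 4.

Substitute $\chi=\mathcal X$ and (3.1) into $\mathfrak u_t+\mathcal V_x=0$. The terms of weight 3 give $D(0,c)=0$. At weight $2j+3$, the unknown $\mathcal X_j$ occurs only in the term $-(2bc+\Gamma)\partial\mathcal X_j=-\Delta\,\partial\mathcal X_j$. This determines it recursively. The linear part of $\mathcal X$ has a symbol that solves $D(k,\cdot)=0$ and starts with $c$, so this symbol is $c(k)$. ∎

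In scaled variables $K_j$ carries the factor $\varepsilon^j$. By uniqueness, the first two terms are those of [1], where $\beta$ is called $\tilde A$:
$$-K_1=\beta\eta_{xxx}+A\eta\eta_x,\qquad -K_2=Q\eta_{5x}+N_1\eta_x\eta_{xx}+N_2\eta\eta_{xxx}+M\eta^2\eta_x .$$
Both are derivatives of local expressions, so the recursion shows that $K_3$ is local as well. Later terms may contain $\partial^{-1}$.

## 4 Five-wave resonance

### 4.1 The resonance curves

Fix $\tau\ge1$, and let $p=s$, $q=\tau s$ with $s>0$. We seek $k\in(0,p/2)$ such that
$$F:=\Omega(p)+\Omega(q)-2\Omega(k)-\Omega(r)=0,\qquad r=p+q-2k . \tag{4.1}$$
By Lemma 2.1, $F>0$ at $k=0$, $F<0$ at $k=p/2$, and $\partial_kF=2\Omega'(r)-2\Omega'(k)<0$ in between. Thus there is a unique solution $k(s)$, and it is real-analytic on $(0,\infty)$.

Put $k=\zeta s$. Then $F/(\beta s^3)$ is analytic in $(s^2,\zeta)$, and at $s=0$ it equals
$$(1+\tau-2\zeta)^3+2\zeta^3-1-\tau^3 .$$
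This cubic has a unique, simple root $\zeta_0\in(0,\frac12)$, by the same argument applied to $-k^3$. Hence $k(s)=\zeta_0s+O(s^3)$ is analytic at $0$, with Taylor coefficients in $\mathcal R$.

### 4.2 The amplitude of the HKdV equation

We represent the three waves $-k,p,q$ by commuting variables $X,Y,Z$ subject to $X^3=Y^2=Z^2=0$. This is the "perturbiner" device of [16]. Coefficients are formal Laurent series in $s$.

The non-constant monomials $I$ are called *modes*. They are $X,Y,Z$, the top mode $W=X^2YZ$, and the seven *intermediate* modes
$$X^2,\ XY,\ XZ,\ YZ,\ X^2Y,\ X^2Z,\ XYZ .$$
Assign to $X,Y,Z$ the wave numbers $-k,p,q$ and the frequencies $-\Omega(k),\Omega(p),\Omega(q)$. Extend these additively to numbers $k_I,\Omega_I$, and set
$$\partial_xI=ik_II,\qquad \partial_tI=-i\Omega_II .$$
Since $0<\zeta_0<\frac12$, each $k_I$ has order exactly $s$. So every series can be evaluated on a linear combination of modes. If $s$ has weight 1 and $X,Y,Z$ have weight 2, an expression of weight $w$ takes elements of weight at least 2 to elements of weight at least $w$.

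By (4.1), $k_W=r$ and $\Omega_W=\Omega(r)$. For an intermediate mode made of two or three wave numbers $k_i$, the divisor $\Omega_I-\Omega(k_I)$ is respectively
$$3\beta k_1k_2(k_1+k_2)+O(s^5)\quad\text{or}\quad 3\beta(k_1+k_2)(k_1+k_3)(k_2+k_3)+O(s^5). \tag{4.2}$$
It therefore has order exactly $s^3$.

The coefficient of $I$ in $\eta_t-K[\eta]$ is $-i(\Omega_I-\Omega(k_I))\eta_I$ plus terms involving only proper divisors of $I$. Consequently there is a unique
$$\eta=X+Y+Z+\sum_{I\text{ intermediate}}\eta_II\qquad\text{with}\qquad \eta_t-K[\eta]=m_\tau(s)\,W. \tag{4.3}$$
We call $\eta$ the *test solution* and $m_\tau$ the *amplitude*. The nonlinear terms of $K$ have weight at least 5, so by induction $\eta$ has weight at least 2. The leading coefficients of all the series by which we divided are units of $\mathcal R$. Hence
$$m_\tau=\sum_j m_{\tau,j}s^j,\qquad m_{\tau,j}\in\mathcal R .$$

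### 4.3 Continuation to short waves

**Theorem 4.1.** *For any admissible parameters, $m_\tau$ is a non-zero series for all $\tau\ge1$, with at most one exception.*

*Proof. Step 1: the amplitude of the full equations.* Let $s>0$ be a real number. Take $\eta$ of the form in (4.3), and put
$$\chi=\sum\frac{\Omega_I}{k_I}\eta_II,\quad \Psi=\sum\psi_II\,\frac{\sinh k_I(z+h)}{\sinh k_Ih},\quad \Psi_1=\sum\psi_{1,I}I\,\frac{\sinh k_I(h_1-z)}{\sinh k_Ih_1}.$$
No $k_I$ vanishes, since $0<k<p/2$. Values at $z=\eta$ are finite Taylor sums, and (2.1) determines $\psi_I$ and $\psi_{1,I}$ recursively.

The coefficient of $I$ in $\mathcal B$ is $D_I\eta_I$ plus terms from proper divisors of $I$, where $D_I=D(k_I,\Omega_I/k_I)$. We have $D_I=0$ for $I=X,Y,Z,W$. Whenever the seven intermediate $D_I$ are non-zero, there is thus a unique $\eta$ with
$$\mathcal B=\mathcal A_\tau(s)\,W .$$
The function $\mathcal A_\tau$ is a polynomial in the parameters, $k_I^{\pm1}$, $\Omega_I$, $\coth k_Ih$, $\coth k_Ih_1$ and the intermediate $D_I^{-1}$. These $D_I$ are analytic on $[0,\infty)$, and by (4.2) they have order exactly $s^2$ at $0$. So $\mathcal A_\tau$ is meromorphic in a neighbourhood of $[0,\infty)$.

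*Step 2: the Laurent series of $\mathcal A_\tau$ at $0$.* Let $\eta$ be the test solution and $\chi=\mathcal X[\eta]$. The product of $W$ with any mode is zero. Proposition 3.1 and (4.3) therefore give
$$\eta_t+\chi_x=m_\tau W,\qquad \mathfrak u_t+\mathcal V_x=b(r)c(r)\,m_\tau W .$$
Replace $\chi$ by $\chi-m_\tau W/(ir)$. The first right-hand side becomes zero, and the second increases by $(b(r)c(r)+\Gamma)m_\tau W$.

The series for $\Psi,\Psi_1$ in Section 3 are the expansions of those in Step 1. By uniqueness, the new pair is the expansion of the solution found there. Hence
$$\Delta(r)\,m_\tau(s)=ir\,\mathcal A_\tau(s) \tag{4.4}$$
as Laurent series. It remains to show that $\mathcal A_\tau\not\equiv0$.

*Step 3: the limit $s\to\infty$.* The function $F/\sqrt s$ is decreasing in $\zeta$. It converges to a positive multiple of $1+\sqrt\tau-2\sqrt\zeta-\sqrt{1+\tau-2\zeta}$, which has exactly one zero in $(0,\frac12)$. So the limits $y=\lim\sqrt{p/k}$ and $w=\lim\sqrt{q/k}$ exist, exceed $\sqrt2$, and satisfy
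$$y+w-2=\sqrt{y^2+w^2-2}.$$
This means $(y-2)(w-2)=1$ with $y,w>2$. Since $w/y=\sqrt\tau$, the number $\lambda=y+w-2$ increases strictly with $\tau$, starting from $\lambda=4$.

Measure lengths in units of $1/k$ and time in units of $1/\nu$, where $\nu^2=g_*k/(\rho+\rho_1)$. Replace $X,Y,Z$ by $kX,kY,kZ$. In these units the depths $kh,kh_1$ tend to infinity, and $\gamma/\nu$, $\gamma_1/\nu$, $\Gamma/\nu$ tend to zero.

All entries of the polynomial in Step 1 then converge to their values for two deep irrotational fluids. The limiting divisors are non-zero, as the Appendix shows. The calculation there gives
$$\boxed{\ \lim_{s\to\infty}\frac{\mathcal A_\tau(s)}{g_*k^3}=\mathcal M:=4a\big[(8\lambda^2+16\lambda-1)a^2-(8\lambda^2+8\lambda-5)\big]\ } \tag{4.5}$$
where $a=(\rho-\rho_1)/(\rho+\rho_1)\in(0,1]$ is the Atwood number.

For $a=1$ we have $\mathcal M>0$. For $a<1$, the bracket is a quadratic in $\lambda$ with negative leading coefficient and positive constant term, so it has exactly one positive root. Thus $\mathcal M\ne0$ for all $\tau$ but at most one. For these $\tau$ the meromorphic function $\mathcal A_\tau$ is not identically zero, and neither is its Laurent series at $0$. ∎

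**Remark 4.2.** For these $\tau$, the five-wave interaction in the full equations is non-zero at all but finitely many wavelengths on the curve (4.1). For $a=1$, formula (4.5) collapses to $16yw$, in keeping with the product form found in [13]. We do not use this comparison.

## 5 Asymptotic integrability of the HKdV equation

### 5.1 The main result

An equation $E_t=\tilde K[E]$ is of *KdV type* if $\tilde K=-cE_x+\sum_{j\ge1}\tilde K_j$, where $\tilde K_j$ has weight $2j+3$ and the coefficient of $E_{xxx}$ is non-zero. We write $-i\tilde\Omega(k)$ for its linear symbol. The construction of Section 4.2 applies to any such equation, with (4.1) solved as a formal series. It gives an amplitude $\tilde m_\tau$.

A *symmetry* is a series $\mathcal S$ with $\tilde K'\mathcal S=\mathcal S'\tilde K$. We call the equation *integrable* if it has a symmetry whose linear symbol is not a linear combination of $k$ and $\tilde\Omega(k)$. Only one such symmetry is required, and it may be formal and nonlocal.

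This class contains the combinations of flows of the KdV and Gardner hierarchies, and all five targets in [1]. The three fifth-order targets have symmetries of order seven. The Camassa–Holm and Degasperis–Procesi equations are expanded here about a non-zero constant state. Their higher symmetries [11, 17] then have polynomial linear symbols of degree greater than one, while $\tilde\Omega$ is rational and not a polynomial.

We say that (3.1) is *asymptotically integrable to order $N\ge1$* if there are an integrable equation of KdV type and a NIT
$$\eta=T[E]=E+\sum_{j\ge1}T_j[E],\qquad T_j\text{ of weight }2j+2,$$
such that $K[T[E]]-T'[E]\tilde K[E]$ contains only weights at least $2N+5$. In scaled variables, this residual is $O(\varepsilon^{N+1})$. The result of [1] is the case $N=2$, $A\neq0$.

**Theorem 5.1.**

1. *There is an integer $N_*$, independent of the parameters, such that (3.1) is not asymptotically integrable to order $N_*$ for any admissible parameters.*
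2. *For all admissible parameters, every symmetry of (3.1) is a linear combination of $\eta_x$ and $K$.*
3. *There are admissible parameters with $A\ne0$ for which (3.1) is asymptotically integrable to order 3. In particular $N_*\ge4$.*

### 5.2 Symmetries and near-identity transformations

**Lemma 5.2.** *An integrable equation of KdV type has $\tilde m_\tau=0$ for every $\tau\geq 1$.*

*Proof.* Let $E$ be the test solution, and let $\mathcal S$ be a symmetry as in the definition, with linear symbol $\sigma$. Define a derivation $\partial_\sigma$ that multiplies $X,Y,Z$ by $\sigma(-k),\sigma(p),\sigma(q)$. Put $d=\partial_\sigma E-\mathcal S[E]$. From $E_t=\tilde K[E]+\tilde m_\tau W$ and $\tilde K'\mathcal S=\mathcal S'\tilde K$ we get
$$d_t-\tilde K'[E]d=\tilde m_\tau\Lambda W,\qquad \Lambda=\sigma(p)+\sigma(q)+2\sigma(-k)-\sigma(r).$$
The element $d$ has no components along $X,Y,Z$. By (4.2) and induction, its intermediate components vanish too. The divisor at $W$ is zero, so the left-hand side vanishes, and $\tilde m_\tau\Lambda=0$.

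It remains to prove $\Lambda\ne0$. Subtracting multiples of $k$ and $\tilde\Omega$ from $\sigma$ does not change $\Lambda$. So we may assume that the lowest term of $\sigma$ is a multiple of $k^n$, with $n\in\mathbb Z\setminus\{1,3\}$.

Let $\hat p,\hat q,\hat r$ be the values of $p/k,q/k,r/k$ at $s=0$. It suffices to show that
$$L_n=\hat p^{\,n}+\hat q^{\,n}+2(-1)^n-\hat r^{\,n}\ne0 .$$
We have $2<\hat p\le\hat q<\hat r=\hat p+\hat q-2$. The resonance condition $L_3=0$ is equivalent to
$$(\hat p+\hat q)(\hat p-2)(\hat q-2)=2 .$$
It implies $(\hat p-2)(\hat q-2)<\frac12$. It also implies $\hat p+\hat q>5$, since otherwise the left-hand side is at most $\frac54$.

- For even $n\le0$, we have $L_n>0$. For odd $n<0$, we have $\hat p^{\,n}+\hat q^{\,n}<1$ and so $L_n<0$.
- For $n=2$, we have $L_2=6-2(\hat p-2)(\hat q-2)>0$.
- For $n=4$, the identity $\hat r^4=\hat r(\hat p^3+\hat q^3-2)$ gives
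$$-L_4=(\hat q-2)\hat p^3+(\hat p-2)\hat q^3-2(\hat r+1)>6(\hat p+\hat q-5)>0 .$$
- Since $\hat r$ is the largest of the numbers, the last inequality yields $\hat r^{\,n}>\hat p^{\,n}+\hat q^{\,n}+2$ for all $n\ge4$. So $L_n<0$ for these $n$. ∎

**Lemma 5.3.** *If (3.1) is asymptotically integrable to order $N$, then $m_\tau=O(s^{2N-3})$ for every $\tau\geq1$.*

*Proof.* Remove the transport term from both equations, and subtract $ck$ from both dispersion relations. This changes neither the hypothesis nor the amplitudes. Now $\partial_t$ raises weights by at least 3, and $K$ has weight at least 5.

The linear part of the hypothesis gives $\tilde\Omega=\Omega+O(k^{2N+3})$. As $\zeta_0$ is a simple root, the two resonance curves satisfy $\tilde k(s)=k(s)+O(s^{2N+1})$.

By Lemma 5.2, the test solution $E$ of the integrable equation solves that equation exactly. Thus $\hat\eta=T[E]$ has weight at least 2, and $\hat\eta_t-K[\hat\eta]$ has weight at least $2N+5$.

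In this statement, $\partial_x$ and $\partial_t$ are defined by $\tilde k$ and $\tilde\Omega$. Replacing these by $k$ and $\Omega$ multiplies each $k_I$ by $1+O(s^{2N})$ and changes each $\Omega_I$ by $O(s^{2N+3})$. The residual therefore still has weight at least $2N+5$.

The coefficients of $X,Y,Z$ in $\hat\eta$ are $1+O(s^2)$. We make them equal to 1 by rescaling $X,Y,Z$, which preserves weights and commutes with the derivations. We also discard the $W$-component of $\hat\eta$, which does not affect the residual.

Now compare $\hat\eta$ with the test solution $\eta$ of (3.1), mode by mode. Suppose that their difference has weight at least $2N+2$ in the proper divisors of $I$. Then the nonlinear terms at $I$ differ by weight at least $2N+5$.

If $I$ is intermediate, division by (4.2) gives the same bound $2N+2$ at $I$. If $I=W$, we conclude that $m_\tau W$ has weight at least $2N+5$. Since $W$ has weight 8, the lemma follows. ∎

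*Proof of Theorem 5.1, parts 1 and 2.* Consider the ideal of $\mathcal R$ generated by all the coefficients $m_{\tau,j}$, for all $\tau\ge1$. By Hilbert's basis theorem, finitely many of them generate it. Choose $N_*$ so that $j<2N_*-3$ for each of these generators.

If (3.1) were asymptotically integrable to order $N_*$ at an admissible point, Lemma 5.3 would make the generators vanish there. Then every $m_{\tau,j}$ would vanish there, contradicting Theorem 4.1. This proves part 1.

Next let $\mathcal S$ be a symmetry of (3.1). By Theorem 4.1 and Lemma 5.2, we can remove its linear part by subtracting a combination of $\eta_x$ and $K$. If something remains, let $\mathcal S_n$ be the symbol of its part of lowest degree $n\ge2$ in $\eta$. The symmetry condition in degree $n$ reads
$$\big(\Omega(k_1)+\dots+\Omega(k_n)-\Omega(k_1+\dots+k_n)\big)\mathcal S_n=0 .$$
The first factor is non-zero because $\beta\ne0$. Hence $\mathcal S_n=0$, a contradiction. ∎

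### 5.3 Integrability to third order

We use the following result of Hiraoka and Kodama [8, Proposition 3.1 and Lemma 5.1]. Consider $u_t+u_{xxx}+6uu_x+\cdots=0$, with local terms of weights 7 and 9. Up to weight 9, a NIT brings this equation to a combination of flows of the KdV hierarchy, plus $\mu_{HK}$ times a fixed expression. Here
$$\mu_{HK}=3a_7+\big(\tfrac13a_2-a_3\big)a_4+\cdots,$$
where $a_2,a_3,a_4,a_7$ are the coefficients of $uu_{xxx}$, $u_xu_{xx}$, $u^2u_x$, $u^3u_x$. The omitted terms are polynomial in the coefficients, and have degree at most two under rescaling of $u$.

*Proof of Theorem 5.1, part 3.* For $A\neq0$, we normalise (3.1) by passing to the frame of speed $c$, setting $u=A\eta/(6\beta)$ and rescaling time. The omitted terms are then $O(A^{-2})$. So $A^3\mu_{HK}$ extends continuously to $A=0$, where it equals $648\beta^2\mu$ with
$$\mu=M_3+\frac{M(N_2-3N_1)}{9\beta},$$
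and $M_3$ is the coefficient of $\eta^3\eta_x$ in $-K_3$.

The numbers $A,M,M_3$ are determined by the hydrostatic limit of (2.1)–(2.2), in which $\chi=\chi(\eta)$. Put
$$v=\chi'(\eta)=c+A\eta+M\eta^2+M_3\eta^3+\cdots,\qquad H=h+\eta,\qquad H_1=h_1-\eta,$$
$$\Phi=Hv-\chi+\tfrac12\gamma h^2,\qquad \Phi_1=H_1v+\chi-\tfrac12\gamma_1h_1^2 .$$
Then $\Phi'=Hv'$ and $\Phi_1'=H_1v'$. The $x$-derivative of (2.2) becomes
$$\rho\Big(\frac{\Phi^2}{H^3}-\frac{\gamma^2H}4\Big)+\rho_1\Big(\frac{\Phi_1^2}{H_1^3}-\frac{\gamma_1^2H_1}4\Big)+2\omega(\rho-\rho_1)v=g_* .$$
We expand in $\eta$, and from now on evaluate $\Phi,\Phi_1$ at $\eta=0$. Define
$$J_n=\frac{\rho\Phi^2}{h^n}-(-1)^n\frac{\rho_1\Phi_1^2}{h_1^n},\qquad e=\frac{2\rho\Phi}{h^3}-\frac{2\rho_1\Phi_1}{h_1^3}.$$
The first order gives $\Delta A=3J_4+\frac14(\rho\gamma^2-\rho_1\gamma_1^2)$. When $A=0$, the next two orders give
$$\Delta M=-6J_5,\qquad \Delta M_3=\tfrac73eM+10J_6 .$$
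Also when $A=0$, the formulas for $N_1,N_2$ in [1, §6] reduce to
$$\Delta N_1=\beta e-\tfrac23d,\qquad \Delta N_2=2\beta e-\tfrac13d,\qquad d=(\rho-\rho_1)c^2+2(\rho\gamma h+\rho_1\gamma_1h_1)c .$$
Combining these, we obtain
$$\tfrac3{10}\Delta\mu=3J_6-\frac{4J_5e}{\Delta}-\frac{J_5d}{c^2\ell}. \tag{5.1}$$

Now take $\omega=\gamma=0$, $c=h=1$, $\rho=13$, and
$$1\le h_1\le2,\qquad \rho_1=3h_1^2,\qquad \gamma_1=-2/h_1 .$$
These parameters are admissible, with $g_*=13+9h_1$. They satisfy $A=0$ and
$$J_5=13+\frac{12}{h_1},\quad J_6=13-\frac{12}{h_1^2},\quad e=14,\quad \Delta=26+12h_1,\quad d=13-15h_1^2,\quad \ell=13+3h_1^3 .$$
The right-hand side of (5.1) equals $3-\frac{700}{19}+\frac{25}8<0$ at $h_1=1$. It equals $30-\frac{532}{25}+\frac{893}{37}>0$ at $h_1=2$.

Replace $\rho$ by $13+\delta$ with $\delta>0$ small, adjusting $g_*$ to keep $c=1$. Then $\Delta A=3\delta\ne0$ for all $h_1\in[1,2]$, while $A^3\mu_{HK}$ still has opposite signs at the endpoints. So $\mu_{HK}=0$ for some $h_1$ in between. At that point (3.1) is mapped to the KdV hierarchy to order 3. ∎

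## 6 Conclusions and Discussion

We have extended the HKdV model of [1] to all orders and shown that its asymptotic integrability always ends at a finite order. Tuning the stratification and currents can postpone the failure beyond the first obstacle, but never beyond a universal order $N_*$. The reason lies in the short waves. The whole long-wave expansion of the amplitude belongs to one analytic function, whose limit (4.5) is independent of the depths, the currents and the rotation.

The results have the following limitations.

- Hilbert's theorem gives no numerical value for $N_*$. We have proved only that $4\le N_*<\infty$.
- As in [1], the reductions are formal expansions. We claim no error estimates for solutions of the Euler equations.
- The proof needs $a>0$. It does not cover the Boussinesq approximation, where the density difference is kept only in the buoyancy term and (4.5) vanishes.

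## Appendix: the short-wave amplitude

### A.1 The recursion

We use the units of Step 3 in Theorem 4.1. Put $S=y+w$, $P=yw$, $R=y^2+w^2$. The modes have the following data, together with those obtained by the exchange $(Y,y)\leftrightarrow(Z,w)$.

| $I$ | $X$ | $X^2$ | $Y$ | $XY$ | $X^2Y$ | $YZ$ | $XYZ$ | $W$ |
|---|---|---|---|---|---|---|---|---|
| $k_I$ | $-1$ | $-2$ | $y^2$ | $y^2-1$ | $y^2-2$ | $R$ | $R-1$ | $R-2$ |
| $\Omega_I$ | $-1$ | $-2$ | $y$ | $y-1$ | $y-2$ | $S$ | $S-1$ | $S-2$ |

Below, $\Sigma$ denotes the sum of a term and its image under this exchange.

For the lower fluid, let $F_I=\psi_II\,e^{|k_I|\eta}$. Then (2.1) reads $\sum_I F_I=\sum_I(\Omega_I/k_I)\eta_II$, and
$$\mathcal B_0[\eta]:=\big(\varphi_t+\tfrac12|\nabla\psi|^2\big)_c=-\sum_I|\Omega_I|F_I+2V^-V^+,\qquad V^\pm=\sum_{\pm k_I>0}|k_I|F_I .$$
The upper fluid is the mirror image of the lower one. So the normalised Bernoulli expression is
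$$\eta+\tfrac12(1+a)\mathcal B_0[\eta]-\tfrac12(1-a)\mathcal B_0[-\eta].$$
We may therefore calculate for one fluid, and then multiply the terms of even degree in $\eta$ by $a$. The degree includes the factors $\eta_X=\eta_Y=\eta_Z=1$.

For one fluid, the coefficient of $I$ is $d_I\eta_I+\mathcal N_I$, where
$$d_I=1-\frac{\Omega_I^2}{|k_I|},\qquad \mathcal N_I=\Big[\sum_J(|\Omega_I|-|\Omega_J|)F_J+2V^-V^+\Big]_I .$$
On the resonance $(y-2)(w-2)=1$ we have
$$S=\lambda+2,\qquad P=2\lambda+1,\qquad R=\lambda^2+2,\qquad w(y-2)=2y-3 .$$
Hence
$$d_{XX}=-1,\quad d_{XY}=\frac2{y+1},\quad d_{YZ}=-\frac{2P}R,\quad d_{XXY}=\frac{2w(y-2)}{y^2-2},\quad d_{XYZ}=-\frac{2\lambda}{R-1}.$$
None of these vanishes.

With $u_I=|k_I|\psi_I$, the kinematic condition gives $u_X=1$, $u_Y=y$ and
$$u_{XX}=2(\eta_{XX}-1),\qquad u_{XY}=(y-1)\big(\eta_{XY}-(y+1)^2\big),\qquad u_{YZ}=S(\eta_{YZ}-R),$$
$$u_{XXY}=(y-2)\eta_{XXY}-(y^2-2)\big(y\eta_{XY}+(y+2)\eta_{XX}-\tfrac12y^3-y^2+y\big),$$
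$$u_{XYZ}=(S-1)\eta_{XYZ}-(R-1)\big((S+1)\eta_{YZ}+(S-1)\Sigma\eta_{XY}+3+S-R-RS\big).$$
The coefficients of $V^\pm$ that we need are
$$V^-_X=V^-_{XY}=1,\qquad V^-_{XX}=2\eta_{XX}-1,\qquad V^-_{XXY}=4\eta_{XX}+\eta_{XY}-3,$$
$$V^+_Y=y,\qquad V^+_{XY}=y^3+u_{XY},\qquad V^+_{YZ}=y^3+w^3+u_{YZ},$$
$$V^+_{XYZ}=\Sigma\big(y^3\eta_{XZ}+y^5+(y^2-1)u_{XY}\big)+Ru_{YZ}+u_{XYZ}.$$

### A.2 Coefficients of the lower order terms

At second order, $\mathcal N_{XX}=1$, $\mathcal N_{XY}=2(y-1)$ and $\mathcal N_{YZ}=2P$. So for two fluids,
$$\eta_{XX}=a,\qquad \eta_{XY}=-a(y^2-1),\qquad \eta_{YZ}=aR .$$
At third order,
$$\mathcal N_{XXY}=2(y-2)(\eta_{XY}+2\eta_{XX})-y^2-2y+6,$$
$$\mathcal N_{XYZ}=2(S-1)\eta_{YZ}+\Sigma\,2w(y-1)\eta_{XY}+4S-2-2P(S-1).$$
The terms containing second-order coefficients have degree two and acquire a factor $a$. Therefore
$$2w(y-2)\eta_{XXY}=(y^2-2)\big[2a^2(y-2)(y^2-3)+y^2+2y-6\big],$$
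$$2\lambda\eta_{XYZ}=(\lambda^2+1)\big[2a^2(-\lambda^3+2\lambda^2+6\lambda+2)-4\lambda^2-2\lambda+4\big].$$

### A.3 Coefficient of the resonant term

Listing the contributions of the modes $J$ in turn, we have
$$\begin{aligned}\mathcal N_W={}&(S-3)(\eta_{XYZ}+\eta_{YZ}+\Sigma\eta_{XY}+1)+\Sigma\,y(w-2)\big(\eta_{XXZ}+y^2(\eta_{XX}+\eta_{XZ})+\tfrac12y^4\big)\\&+(S-4)u_{XX}(\eta_{YZ}+2)+\Sigma\,(w-1)u_{XY}(\eta_{XZ}+y^2-1)\\&-u_{YZ}(2\eta_{XX}+R)+\Sigma\,wu_{XXY}-u_{XYZ}\\&+2\big(V^+_{XYZ}+V^-_{XX}V^+_{YZ}+\Sigma V^+_{XY}+\Sigma\,wV^-_{XXY}\big).\end{aligned}$$
Collecting terms gives
$$\begin{aligned}\mathcal N_W={}&2(S-2)\eta_{XYZ}+\Sigma\,2w(y-2)\eta_{XXY}+4(S-2)\eta_{XX}\eta_{YZ}+2(y-1)(w-1)\eta_{XY}\eta_{XZ}\\&+4(S-1)(4-P)\eta_{XX}+(6-R-2S)\eta_{YZ}+\Sigma\,(2wS-2PS+4S-6)\eta_{XY}\\&+\big(2P^2+2P-4R-8S+18\big).\end{aligned}$$
The three lines have degrees two, three and four in $\eta$. So for two fluids, the first and third lines are multiplied by $a$. Inserting the values from A.2, the eight terms contribute to $\mathcal M$ as follows.

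| term | coefficient of $a^3$ | coefficient of $a$ |
|---|---|---|
| $\eta_{XYZ}$ | $-2\lambda^5+4\lambda^4+10\lambda^3+8\lambda^2+12\lambda+4$ | $-4\lambda^4-2\lambda^3-2\lambda+4$ |
| $\eta_{XXY},\eta_{XXZ}$ | $2\lambda^5-4\lambda^4-20\lambda^3+16\lambda^2+44\lambda-8$ | $\lambda^4+2\lambda^3-12\lambda^2-18\lambda+6$ |
| $\eta_{XX}\eta_{YZ}$ | $4\lambda^3+8\lambda$ | $0$ |
| $\eta_{XY}\eta_{XZ}$ | $6\lambda^3+8\lambda^2$ | $0$ |
| $\eta_{XX}$ | $0$ | $-8\lambda^2+4\lambda+12$ |
| $\eta_{YZ}$ | $0$ | $-\lambda^4-2\lambda^3-2\lambda^2-4\lambda$ |
| $\eta_{XY},\eta_{XZ}$ | $0$ | $4\lambda^4+2\lambda^3-14\lambda^2-16\lambda$ |
| constant | $0$ | $4\lambda^2+4\lambda-2$ |
| **sum** | $32\lambda^2+64\lambda-4$ | $-32\lambda^2-32\lambda+20$ |

This is (4.5).

## References

1. D. Henry, R. I. Ivanov, Z. N. Sakellaris, Higher-order integrable models for oceanic internal wave-current interactions, arXiv:2410.17454.
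2. W. Craig, P. Guyenne, H. Kalisch, Hamiltonian long-wave expansions for free surfaces and interfaces, *Comm. Pure Appl. Math.* 58 (2005).
3. A. Compelli, R. Ivanov, On the dynamics of internal waves interacting with the equatorial undercurrent, arXiv:1510.04096.
4. Y. Kodama, Normal forms for weakly dispersive wave equations, *Phys. Lett. A* 112 (1985).
5. N. Sidorovas, D. Tseluiko, W. Choi, K. Khusnutdinova, Internal solitary and cnoidal waves of moderate amplitude in a two-layer fluid: the extended KdV equation approximation, arXiv:2504.21513.
6. C. T. Curtin, R. I. Ivanov, Long interfacial internal waves with currents: current profiles with quadratic depth-dependence, arXiv:2609.10820.
7. Y. Kodama, A. V. Mikhailov, Obstacles to asymptotic integrability, in *Algebraic Aspects of Integrable Systems*, Birkhäuser (1997).
8. Y. Hiraoka, Y. Kodama, Normal form and solitons, in *Integrability*, Lecture Notes in Physics 767, Springer (2009). Numbering as in arXiv:nlin/0206021.
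9. M. Gallone, A. Ponno, B. Rink, Korteweg–de Vries and Fermi–Pasta–Ulam–Tsingou: asymptotic integrability of quasi unidirectional waves, *J. Phys. A* 54 (2021).
10. V. E. Zakharov, E. I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, *Physica D* 29 (1988).
11. A. V. Mikhailov, V. S. Novikov, Perturbative symmetry approach, *J. Phys. A* 35 (2002).
12. V. E. Zakharov, A. V. Odesskii, M. Cisternino, M. Onorato, Five-wave classical scattering matrix and integrable equations, *Theor. Math. Phys.* 180 (2014).
13. A. I. Dyachenko, Y. V. Lvov, V. E. Zakharov, Five-wave interaction on the surface of deep fluid, *Physica D* 87 (1995).
14. W. Craig, P. A. Worfolk, An integrable normal form for water waves in infinite depth, *Physica D* 84 (1995).
15. N. Arkani-Hamed, F. Calisto, N. Ussembayev, W. W. Zhao, Z. Zhou, Surface water wave scattering and the hydrotope, arXiv:2606.28280.
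16. A. A. Rosly, K. G. Selivanov, On amplitudes in self-dual sector of Yang–Mills theory, *Phys. Lett. B* 399 (1997).
17. A. Degasperis, D. D. Holm, A. N. W. Hone, A new integrable equation with peakon solutions, *Theor. Math. Phys.* 133 (2002).
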